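# Global Regular Solutions of the Degenerate Compressible Navier–Stokes Equations with Large Spherically Symmetric Data: A Proof by Comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Zhang and Zhu proved that the barotropic Navier–Stokes equations with Bresch–Desjardins viscosities proportional to $\rho^\delta$, $\delta<1$, have global regular solutions for large spherically symmetric data with far-field vacuum in two and three dimensions. We give a short, self-contained proof for the same exponents, data and regularity class. Once the density is bounded, a comparison argument bounds the velocity and the effective velocity together. The density then stays comparable to its initial value, and one linear estimate with a fixed weight gives local existence and continuation.

## 1. Introduction

A viscous barotropic fluid in $\mathbb R^n$, $n=2,3$, with density $\rho$ and velocity $u$ obeys

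$$\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P=\operatorname{div}\mathbb T, \tag{1.1}$$

where $P=A\rho^\gamma$, $A>0$ and $\gamma>1$. We take the viscosities $\mu=a_1\rho^\delta$, $a_1>0$, and $\lambda=2(\rho\mu'-\mu)$. The second formula is the Bresch–Desjardins (BD) relation [3]. With $D(u)$ the symmetric part of $\nabla u$,

$$\mathbb T=\rho^\delta S(u),\qquad S(u)=2a_1\big(D(u)-(1-\delta)\operatorname{div}u\,\mathbb I\big). \tag{1.2}$$

We study the Cauchy problem with vacuum at infinity:

$$(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\quad\text{as }|x|\to\infty. \tag{1.3}$$

Xin and Zhu [17] developed a three-dimensional local theory for $0<\delta<1$ with far-field vacuum. For large radial data with density bounded away from zero, global results are due to Huang–Meng–Zhang [11], Gu–Huang [7], Lei [12], Lei–Liang [13] and K. Li [14], among others. With far-field vacuum, Chen–Zhang–Zhu treated $\delta=1$ in [5] and $\delta<1$ in [6], and Huang–Li [10] treated a range of $\delta>1$. Our subject is the main theorem of [6], of which we know no other proof.

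The difficulties are the coordinate singularity at the origin and the growth of the kinematic viscosity $\rho^{\delta-1}$ at infinity. In [6] they are met by a chain of weighted integral estimates for the velocity, a second chain for its derivatives, and a local theory with two approximation parameters. We make three simplifications.

1. A pointwise inequality absorbs the pressure in the $L^p$ estimate that bounds the density. This removes the iterated Hardy inequalities.
2. A comparison argument with the barrier $r^\alpha$, $\alpha=(n-1)(1-\delta)/\delta$, replaces the weighted velocity estimates of [6, §§5–6].
3. The bound $\rho\simeq\rho_0$ lets us use the fixed weight $\rho_0^{\delta-1}$. A single tame estimate then gives local existence and continuation, without regularizing the problem.

Several ingredients are borrowed. The effective velocity comes from [3]. The plan of §4, using radial density bounds and $L^p$ moments, is that of [6, 11]. The two velocities are estimated jointly in [7] for $\delta=1$, and by maximum principles in [9, 10] for $\delta>1$. Power barriers appear in [14] for planar flows without vacuum. Two-sided comparisons with $\rho_0$ are obtained in other settings in [8, 10]. What we add is the observation that one exponent $\alpha$ handles both the origin and the far-field vacuum, together with the reductions above.

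The theorem is stated in §2 and the equations are reformulated in §3. The a priori estimates occupy §§4–7, and §8 completes the proof. The local theory is proved in §9. Appendix A is needed only for the time-independence of one constant when $n=3$ and $\delta<3/4$.

## 2. Main Theorem

Write $L^p_tZ=L^p(0,T;Z)$ and $C_tZ=C([0,T];Z)$. The space $D^{k,p}$ consists of functions with $\nabla^kf\in L^p(\mathbb R^n)$, and $D^k=D^{k,2}$. The range of exponents is

$$\begin{aligned}&\tfrac12<\delta<1,\quad \gamma>1&&\text{if }n=2,\\ &7-2\sqrt{10}<\delta<1,\quad 1<\gamma<6\delta-3&&\text{if }n=3.\end{aligned} \tag{2.1}$$

**Definition 2.1** ([6]). A pair $(\rho,u)$ is a *regular solution* on $[0,T]$ if:

(i) it solves (1.1)–(1.3) in the sense of distributions;

(ii) $0<\rho\in C_tL^1\cap L^\infty_tL^\infty$, and
$$\nabla\rho^{\gamma-1}\in C_tH^2,\qquad \nabla\rho^{\delta-1}\in C_t(L^\infty\cap D^{1,n}\cap D^2),\qquad \nabla\rho^{\frac{\delta-1}2}\in C_tL^{2n};$$

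(iii) $u\in C_tH^3\cap L^2_tD^4$, $u_t\in C_tH^1\cap L^2_tD^2$, $u_{tt}\in L^2_tL^2$, and
$$\rho^{\frac{\delta-1}2}\nabla u,\ \rho^{\delta-1}\nabla^2u,\ \rho^{\delta-1}\nabla^3u\in C_tL^2,\qquad \rho^{\frac{\delta-1}2}\nabla u_t\in L^\infty_tL^2,\qquad \rho^{\delta-1}\nabla^4u\in L^2_tL^2 .$$

Put $r=|x|$. A vector field is *radial* if it has the form $w(r)x/r$. Let $Lu=-\operatorname{div}S(u)$.

**Theorem 2.1.** *Assume (2.1). Let $(\rho_0,u_0)$ be radial, with*

$$\begin{gathered}0<\rho_0\in L^1,\qquad \nabla\rho_0^{\delta-1}\in D^{1,n}\cap D^2,\qquad \nabla\rho_0^{\frac{\delta-1}2}\in L^{2n},\\ \nabla\rho_0^{\gamma-1}\in H^2,\qquad u_0\in H^3,\end{gathered} \tag{2.2}$$

$$\rho_0^{\frac{\delta-1}2}\nabla u_0,\quad \rho_0^{\delta-1}Lu_0,\quad \rho_0^{\frac{\delta-1}2}\nabla(\rho_0^{\delta-1}Lu_0)\in L^2. \tag{2.3}$$

*For every $T>0$, problem (1.1)–(1.3) has a unique regular solution on $[0,T]$. It is radial, and*

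$$\sqrt t\,\nabla^4u,\ \sqrt t\,\nabla^2u_t,\ \sqrt t\,u_{tt}\in L^\infty_tL^2,\qquad \sqrt t\,\nabla u_{tt}\in L^2_tL^2. \tag{2.4}$$

*Moreover:*

*(i) $\rho,\nabla\rho,\rho_t,u,\nabla u$ are continuous on $[0,T]\times\mathbb R^n$, and $\nabla^2u,u_t$ are continuous on $(0,T]\times\mathbb R^n$;*

*(ii) $\int\rho\,dx=\int\rho_0\,dx$ and $\int\rho u\,dx=0$;*

*(iii) with $C_0$ depending only on the data and the parameters, and $C(T)$ also on $T$,*

$$C(T)^{-1}\rho_0\le\rho\le C(T)\rho_0,\qquad \rho\le C_0\,r^{1-n}. \tag{2.5}$$

**Remark 2.1.** The density $\rho_0$ is bounded (§3.1). Hence (2.5) implies the bounds stated in [6, Theorem 2.1], namely
$$\frac{C(T)^{-1}\underline\rho(r)}{(r^{1/(2-2\delta)}+1)(\underline\rho(r)+1)}\le\rho\le\min\{C(T),C_0r^{1-n}\},\qquad \underline\rho(r)=\inf_{[0,r]}\rho_0 .$$
We do not discuss the companion result of [6] for a positive far-field density.

**Remark 2.2.** Apart from the last bound in (2.5), the range (2.1) is needed only to bound $\rho$ from above. The proof shows that, for all $1-\frac1n<\delta<1$ and $\gamma>1$, the solution persists as long as $\rho$ stays bounded.

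## 3. Notations, Reformulations, and Main Strategies

### 3.1. Notations and elementary facts

We set $m=n-1$, $D_t=\partial_t+u\cdot\nabla$, $\|\cdot\|_q=\|\cdot\|_{L^q(\mathbb R^n)}$ and $\int=\int_{\mathbb R^n}dx$. A radial field and its profile are denoted by the same letter. Define

$$\nu=2a_1\delta,\qquad h=\nu\rho^{\delta-1},\qquad \psi=\frac{\nabla h}{1-\delta},\qquad v=u-\psi,$$
$$\phi=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1},\qquad K=\frac{A\gamma}{\nu}\rho^{\gamma-\delta},\qquad \alpha=\frac{m(1-\delta)}{\delta}.$$

Thus $v$ is the effective velocity, $\nabla\phi=-K\psi$ and $\nabla P=-\rho K\psi$. We always have $n(1-\delta)<1$, which is equivalent to $\alpha<1$.

We use two Gagliardo–Nirenberg inequalities [16], valid for every $\varepsilon>0$:

$$\|\nabla f\|_4^2\le C\|f\|_\infty\|\nabla^2f\|_2,\qquad \|f\|_2^2\le\varepsilon\|\nabla f\|_2^2+C\varepsilon^{-n/2}\|f\|_1^2. \tag{3.1}$$

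For a radial field $w$, the matrix $\nabla w$ is symmetric with eigenvalues $w_r$ and $w/r$, and $\Delta w=\nabla\operatorname{div}w$. Since $w/r=\int_0^1s^m(\operatorname{div}w)(sr)\,ds$, Minkowski's inequality gives

$$\|\nabla w\|_q\le C\|\operatorname{div}w\|_q\qquad\text{uniformly in }2\le q\le\infty. \tag{3.2}$$

As observed in [5], (2.2) implies $\psi_0\in L^\infty$. Indeed, both $\int_0^\infty|\psi_0|^nr^{-1}dr$ and
$$\int_0^\infty\big|\partial_r|\psi_0|^n\big|\,dr\le n\int_0^\infty|\psi_0/r|^m|\partial_r\psi_0|\,r^mdr$$
are at most $C\|\nabla\psi_0\|_n^n$. By (3.1), also $\nabla\psi_0\in L^4$.

Suppose that $\rho\in L^1$ and $|\nabla h|\le\Lambda$. Then $h\le2h(x)$ on the ball $B(x,h(x)/\Lambda)$, so this ball carries mass at least $c\rho(x)^{1-n(1-\delta)}$. Hence $\rho$ is bounded. It is then Lipschitz, and so tends to zero at infinity. Moreover $\inf h>0$ and

$$h(x)\le\Big(1+\frac{\Lambda|x-y|}{\inf h}\Big)h(y). \tag{3.3}$$

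All of this applies to $\rho_0$.

### 3.2. Reformulation

For radial solutions, the momentum equation is equivalent to

$$u_t-h\Delta u=F,\qquad F=-(u+\psi)\cdot\nabla u+(1-\delta)\psi\operatorname{div}u-\nabla\phi. \tag{3.4}$$

For $g=\rho^s$, the continuity equation gives $D_tg=-sg\operatorname{div}u$, and therefore

$$D_t\nabla g=-(\nabla u)^\top\nabla g-s\nabla g\operatorname{div}u-sg\nabla\operatorname{div}u. \tag{3.5}$$

In particular $D_t\psi=h\Delta u-\psi\cdot\nabla u+(1-\delta)\psi\operatorname{div}u$. Combining this with (3.4), we obtain the radial system

$$D_tv=K(u-v), \tag{3.6}$$

$$D_tu=h\Big(u_{rr}+\frac mru_r-\frac m{r^2}u\Big)-\delta(u-v)\Big(u_r-\frac\alpha ru\Big)+K(u-v). \tag{3.7}$$

The following result is proved in §9, independently of §§4–8.

**Theorem 3.1.** *Let $1-\frac1n<\delta<1$ and $\gamma>1$, and let the radial data satisfy (2.2)–(2.3). There are $T^*\in(0,\infty]$ and a radial pair $(\rho,u)$ which, for each $T<T^*$, is the unique regular solution on $[0,T]$ and satisfies (2.4) and Theorem 2.1(i). If $T^*<\infty$, then $\|u\|_{W^{1,\infty}}+\|\psi\|_\infty$ is unbounded on $[0,T^*)$.*

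### 3.3. Main strategies

By Theorem 3.1 it suffices to bound $u$, $v$ and $\nabla u$. The dangerous term in (3.7) is the quadratic one, and it vanishes when $u$ is a multiple of $r^\alpha$. This barrier is unbounded, but the BD entropy gives $K\lesssim r^{-\alpha}$ with the same exponent. So the growth of the barrier does not affect (3.6), and the comparison closes linearly.

In §§4–7, $(\rho,u)$ is the solution of Theorem 3.1 and $T\le T^*$ is finite. All estimates hold on $[0,T)$.

## 4. Global Upper Bound of the Density

Let $p\ge2$. Test the momentum equation with $|u|^{p-2}u$, and (3.6) with $\rho|v|^{p-2}v$. The integrations are justified because $\rho\in L^1\cap L^\infty$, $u\in H^3$ and $v\in L^\infty$. Adding the results gives

$$\frac1p\frac d{dt}\int\rho(|u|^p+|v|^p)+2a_1\int\rho^\delta|u|^{p-2}Q_p\Big(u_r,\frac ur\Big)=\int\rho K(u-v)\big(|u|^{p-2}u+|v|^{p-2}v\big), \tag{4.1}$$

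where
$$Q_p(X,Y)=\delta(p-1)X^2-mp(1-\delta)XY+m\big(1-m(1-\delta)\big)Y^2 .$$

The form $Q_2$ is positive definite because $\alpha<1$. The form $Q_n$ is positive definite exactly when $n^2(1-\delta)^2<4\delta(1-m(1-\delta))$. This reads $\delta>\frac12$ for $n=2$ and $\delta^2-14\delta+9<0$ for $n=3$, so it holds under (2.1).

**Lemma 4.1.** *Mass is conserved, and*
$$\int\big(\rho u^2+\rho v^2+P\big)+\int_0^t\!\!\int\big(\rho^\delta|\nabla u|^2+\rho K\psi^2\big)\le C_0 .$$

*Proof.* Mass conservation follows by transport along the flow of $u$. For $p=2$, the right side of (4.1) equals
$$\int\rho K\psi(2u-\psi)=-\frac2{\gamma-1}\frac d{dt}\int P-\int\rho K\psi^2 .$$
Integrate in time. ∎

**Lemma 4.2.** *We have $\rho\le C_0r^{-m/\delta}$ for all $r>0$. For $r\le1$,*

$$\rho^{2\delta-1}\le C_0(1+|\log r|)\quad(n=2),\qquad \rho^{2\delta-1}\le C_0r^{-1}\quad(n=3). \tag{4.2}$$

*Under (2.1), $r^2K/h\to0$ as $r\to0$, uniformly in $t$.*

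*Proof.* By Lemma 4.1, $\|\nabla\rho^\delta\|_1=c\int\rho|\psi|\le C_0$ and $\|\nabla\rho^{\delta-1/2}\|_2^2=c\int\rho\psi^2\le C_0$. Integrating $(\rho^\delta)_r$ over $(r,\infty)$ gives the first bound. Integrating $(\rho^{\delta-1/2})_r$ over $(r,1)$ and applying Cauchy–Schwarz gives (4.2). Finally, $K/h=c\rho^{\gamma+1-2\delta}$, and $\gamma<6\delta-3$ means $\gamma+1-2\delta<2(2\delta-1)$. ∎

**Lemma 4.3.** *Under (2.1), $\rho\le C(T)$.*

*Proof.* Fix $p>n$ so close to $n$ that $Q_p$ is positive definite and $s=\delta-1+1/p>0$. For all real $u,v$,

$$(u-v)\big(|u|^{p-2}u+|v|^{p-2}v\big)\le4|u|^p, \tag{4.3}$$

because the left side is nonpositive when $|v|\ge|u|$. The dissipation in (4.1) is at least $c\int\rho h|u|^p/r^2$, and Lemma 4.2 gives $4K\le ch/r^2+C_0$. Hence
$$\frac d{dt}\int\rho(|u|^p+|v|^p)\le C_0\int\rho|u|^p .$$
By Gronwall's inequality, $\|\nabla\rho^s\|_p^p=c\int\rho|u-v|^p\le C(T)$. Since $\rho\le C_0$ for $r\ge1$, Morrey's inequality finishes the proof. ∎

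## 5. Global Bounds of the Velocity and the Effective Velocity

Lemma 4.3 gives $K\le C(T)\rho^{1-\delta}$, and Lemma 4.2 gives $\rho^{1-\delta}\le C_0r^{-\alpha}$. So there are constants $h_*,K_*>0$, depending on $T$, with

$$h\ge h_*,\qquad (1+r^\alpha)K\le K_*. \tag{5.1}$$

**Lemma 5.1.** $\|u\|_\infty+\|v\|_\infty\le C(T)$.

*Proof.* **1.** Let $M(t)=M_0e^{\kappa t}$, where $M_0>\|u_0\|_\infty+\|v_0\|_\infty+\|r^{-\alpha}u_0\|_\infty$ and
$$\kappa>2K_*+\sup_{r>0}\big(K_*r^{-\alpha}-(1-\alpha)(m+\alpha)h_*r^{-2}\big)_+ .$$
The supremum is finite since $0<\alpha<2$. We claim that

$$-M<u<Mr^\alpha\quad(r>0),\qquad |v|\le M. \tag{5.2}$$

As long as the bounds on $u$ hold, (5.1) gives $K|u|\le K_*M$. Integrating (3.6) along trajectories then yields $|v|\le M_0+K_*\int_0^tM\le M$. So we only have to exclude a first violation of the bounds on $u$.

Since $u\in C_tH^3$ and $\alpha<1$, both $u$ and $r^{-\alpha}u$ tend to zero as $r\to0$ and as $r\to\infty$, locally uniformly in time. A first violation is therefore a contact at some $t>0$ and $0<r<\infty$, where (3.7) holds classically.

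*Suppose $u=-M$ at the contact.* Then $u_t\le-\kappa M$, $u_r=0$, $u_{rr}\ge0$ and $-2M\le u-v\le0$. The first two terms on the right of (3.7) are nonnegative. Hence $u_t\ge-2K_*M$, a contradiction.

*Suppose $u=Mr^\alpha$ at the contact.* Then $u_t\ge\kappa u$, $u_r=\alpha u/r$ and $u_{rr}\le\alpha(\alpha-1)u/r^2$. The second term on the right of (3.7) vanishes. Also $uu_r\ge0$ and $u-v\le(1+r^{-\alpha})u$. Hence
$$u_t\le\big(-(1-\alpha)(m+\alpha)h_*r^{-2}+K_*+K_*r^{-\alpha}\big)u<\kappa u,$$
again a contradiction. This proves (5.2).

**2.** It remains to bound $u$ from above for large $r$. Put $M_1=M(T)$ and take $\kappa_1>2(M_1+K_*)$. At a first contact of $u$ with $M_1e^{\kappa_1t}$, (5.2) forces $r>1$, $u/r\le M_1$ and $0\le u-v\le2u$. There $u_r=0$ and $u_{rr}\le0$, so
$$\kappa_1u\le u_t\le(u-v)\Big(\delta\alpha\frac ur+K\Big)\le2(M_1+K_*)u .$$
This is impossible. Thus $u\le M_1e^{\kappa_1T}$. ∎

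## 6. Non-Formation of Cavitation

**Lemma 6.1.** $C(T)^{-1}\rho_0\le\rho\le C(T)\rho_0$.

*Proof.* Put $R=1+T\sup|u|$. By Lemma 5.1, $|\nabla h|=(1-\delta)|u-v|\le C(T)$. By (3.3) and (5.1), the values of $\rho(t,\cdot)$ on any ball of radius $R$ are comparable, with constant $C(T)$. Particles move a distance at most $R-1$, so
$$\int_{B(x,1)}\rho(t)\le\int_{B(x,R)}\rho_0,\qquad \int_{B(x,1)}\rho_0\le\int_{B(x,R)}\rho(t).$$
The lemma follows. ∎

## 7. Global Estimate of the Velocity Gradient

**Lemma 7.1.** $\|\nabla u\|_\infty\le C(T)$.

*Proof.* Here $C$ denotes $C(T)$.

**1.** Let $\eta$ be the flow of $u$. By Lemma 6.1 and (3.3), $\rho(t,\eta(t,x))\simeq\rho_0(x)$. So the Jacobian of $\eta$ is comparable to $1$, and $K(t,\eta)\le CK_0$, where $K_0=K|_{t=0}$. By (3.6),
$$|v(t,\eta)|\le|v_0|+K_*\int_0^t|u(s,\eta(s,\cdot))|\,ds .$$
Since $K_0v_0=K_0u_0+\nabla\phi_0\in L^2$, we get
$$\|\nabla\phi(t)\|_2=\|K(u-v)\|_2\le C\Big(1+\sup_{s\le t}\|u(s)\|_2\Big).$$
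Also $|F|\le C|\nabla u|+|\nabla\phi|$. Apply the linear estimate (9.2) to (3.4), which Lemma 6.1 permits, and use Gronwall's inequality. This gives $\|u\|_{H^1}+\|\nabla\phi\|_2\le C$.

**2.** We use Alikakos' form of Moser's iteration [1]. Put $d=\operatorname{div}u$. Since $\nabla\phi$ is bounded in $L^2\cap L^\infty$, (3.2) gives $\|F\|_q\le C(\|d\|_q+1)$ uniformly in $q\ge2$. Taking the divergence of (3.4) gives
$$d_t-\operatorname{div}(h\nabla d)=\operatorname{div}F .$$
Test with $q|d|^{q-2}d$, $q\ge4$, and set $z=|d|^{q/2}$. By the inequalities of Young and Hölder,
$$\frac d{dt}\|z\|_2^2+h_*\|\nabla z\|_2^2\le Cq^2\|d\|_q^{q-2}\|F\|_q^2\le Cq^2\big(\|z\|_2^2+1\big).$$
The second inequality in (3.1), with $\varepsilon=h_*/(Cq^2)$, yields
$$\frac d{dt}\|d\|_q^q\le Cq^{n+2}\big(\|d\|_{q/2}^q+1\big).$$
Let $N_q=\max\{1,\|d(0)\|_2,\|d(0)\|_\infty,\sup_t\|d\|_q\}$. Then $N_q\le(Cq^{n+2})^{1/q}N_{q/2}$, and $N_2\le C$ by Step 1. The product of these factors over $q=4,8,16,\dots$ converges. Hence $\|d\|_\infty\le C$, and (3.2) completes the proof. ∎

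## 8. Global Well-Posedness

*Proof of Theorem 2.1.* If $T^*<\infty$, Lemmas 5.1 and 7.1 with $T=T^*$ contradict Theorem 3.1. So $T^*=\infty$, and Theorem 3.1 gives existence, uniqueness, symmetry, (2.4) and (i).

Mass is conserved, and $\rho u$ is integrable and odd. This gives (ii).

The first bound in (2.5) is Lemma 6.1. The second follows from Lemma 4.2 when $r\ge1$, and from (4.2) when $r\le1$ and either $n=2$ or $\delta\ge3/4$. The remaining case is Lemma A.1. ∎

## 9. Local Well-Posedness

This section proves Theorem 3.1. Constants may depend on the data, on the number $\Lambda$ in each statement, and on an upper bound for $T$.

### 9.1. The linear problem

Recall that $h_0=\nu\rho_0^{\delta-1}$ is Lipschitz and bounded below. Define, with their natural norms,
$$V=\{w\in H^1:\sqrt{h_0}\,\nabla w\in L^2\},\qquad W=\{w\in V:h_0\nabla^2w\in L^2\}.$$
Every $w\in H^1$ with $h_0\Delta w\in L^2$ lies in $W$, and

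$$\|w\|_W\le C\big(\|w\|_{H^1}+\|h_0\Delta w\|_2\big). \tag{9.1}$$

For compactly supported $w$, this follows by integrating by parts in $\int h_0|\nabla w|^2$ and $\int h_0^2|\nabla^2w|^2$. In general, apply it to $\chi(x/R)w$, with $\chi$ a cutoff, and let $R\to\infty$. The errors are controlled because $h_0\le C(1+r)$. The same cutoffs show that $C_c^\infty$ is dense in $V$.

Consequently $\mathcal A=-\operatorname{div}(h_0\nabla\,\cdot)$ is self-adjoint and nonnegative, with form domain $V$ and domain $W$. Set
$$E_T=L^2_tW\cap H^1(0,T;L^2).$$
The following are standard consequences of the spectral theorem:

- $E_T\subset C_tV$, and $\frac d{dt}\|w\|_V^2=2(w_t,w+\mathcal Aw)$ for $w\in E_T$;
- the problem $w_t+\mathcal Aw=f\in L^2_tL^2$, $w(0)\in V$, is solvable in $E_T$.

We include $\sup_t\|w\|_V$ in the norm of $E_T$.

**Lemma 9.1.** *Let $h$ be measurable, with $\Lambda^{-1}\le h/h_0\le\Lambda$. For $f\in L^2_tL^2$ and $w_0\in V$, the problem $w_t-h\Delta w=f$, $w(0)=w_0$, has a unique solution in $E_T$, and*

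$$\|w\|_{E_t}^2\le C\Big(\|w_0\|_V^2+\int_0^t\|f\|_2^2\Big),\qquad t\le T. \tag{9.2}$$

*If also $|\nabla h|\le\Lambda$, $f\in L^2_tH^1$ and $\nabla w_0\in V$, then $\nabla w\in E_T$.*

*Proof.* The equation reads $w_t+(h/h_0)\mathcal Aw=f+O(|\nabla w|)$. Pairing it with $w+\mathcal Aw$ gives
$$\frac d{dt}\|w\|_V^2+\Lambda^{-1}\|\mathcal Aw\|_2^2\le C\big(\|w\|_V^2+\|f\|_2^2\big).$$
Gronwall's inequality, (9.1) and the equation give (9.2). The same bound holds uniformly for the operators $\partial_t+(1-\theta)\mathcal A-\theta h\Delta$, $0\le\theta\le1$. Existence follows by the method of continuity.

For the last claim, note that translations of length at most $1$ are uniformly bounded on $V$ and $W$, by (3.3). Apply (9.2) to the spatial difference quotients of $w$. The extra source term is bounded by $\Lambda$ times a translate of $|\Delta w|$. ∎

We will construct the velocity in
$$X_T=\{u\text{ radial}:\ u,\nabla u,\nabla^2u\in E_T\}.$$
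For $u\in X_T$ put $\omega(t)=\sum_{k\le2}\|\nabla^ku(t)\|_W$. Then $\int_0^t\omega\le C\sqrt t\,\|u\|_{X_t}$, and Sobolev embedding gives

$$\|u\|_{H^4}+\|h_0\nabla^2u\|_{L^2\cap L^\infty}+\|h_0\nabla^3u\|_{L^2\cap L^4}+\|h_0\nabla^4u\|_2\le C\omega. \tag{9.3}$$

Since $Lu_0=-\nu\Delta u_0$, condition (2.3) gives $h_0\Delta u_0\in V$. By (9.1), $u_0$ and $\nabla u_0$ lie in $W$. In §§9.2–9.3 we use only the consequence $u_0,\nabla u_0,\nabla^2u_0\in V$.

### 9.2. The continuity equation

**Lemma 9.2.** *Let $u\in X_T$ satisfy $\|u\|_{W^{1,\infty}}\le\Lambda$, and let $\rho$ solve the continuity equation with datum $\rho_0$. Then $\rho$ satisfies Definition 2.1(ii), $\nabla^2h,\nabla^2\phi\in L^\infty_tL^4$, and*
$$C^{-1}\le\rho/\rho_0\le C,\qquad \|\psi(t)\|_\infty\le C\big(1+\sqrt t\,\|u\|_{X_t}\big).$$
*If also $\|\psi\|_\infty\le\Lambda$, then*

$$Y(t):=\|\nabla\phi\|_{H^2}+\|\nabla^2\psi\|_2\le C\big(1+\sqrt t\,\|u\|_{X_t}\big). \tag{9.4}$$

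*Proof.* The flow $\eta$ of $u$ is bi-Lipschitz, $|\eta-x|\le\Lambda t$, and
$$\rho(t,\eta)=\rho_0\exp\Big(-\int_0^t(\operatorname{div}u)(s,\eta(s,\cdot))\,ds\Big).$$
With (3.3), this gives $\rho\simeq\rho_0$. As $u\in L^1_tH^4$, we also have $\rho\in C_tH^3_{\rm loc}$.

Let $g$ be $h$, $\phi$ or $\sqrt h$. Then $g\le Ch_0$, and (3.5) gives, for $k=1,2,3$,
$$|D_t\nabla^kg|\le C|\nabla^kg|+C\sum_{1\le j<k}|\nabla^jg|\,|\nabla^{k+1-j}u|+Ch_0|\nabla^{k+1}u| .$$
Integrate along $\eta$ and use (9.3). Successively, this propagates:

- the $L^q$ norms of $\nabla g$, $2\le q\le\infty$, that are finite initially;
- for $g=h,\phi$, the $L^q$ norms of $\nabla^2g$, $2\le q\le4$, that are finite initially;
- for $g=h,\phi$, the $L^2$ norm of $\nabla^3g$.

The first item gives the bound on $\psi$. If $\|\psi\|_\infty\le\Lambda$, then $|\nabla h|+|\nabla\phi|\le C$, and (3.1) gives
$$\|\nabla^2g\|_4\|\nabla^2u\|_4\le C\big(\|\nabla^3g\|_2+\omega\big).$$
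So Gronwall's inequality and interpolation yield (9.4).

For $q<\infty$, a function with initial value in $L^q$ and material derivative in $L^1_tL^q$ belongs to $C_tL^q$. This gives all the required time continuity except $\psi\in C_tL^\infty$. That holds because $\psi\circ\eta\in C_tL^\infty$ and $\psi$ is uniformly Hölder continuous, since $\nabla\psi\in L^\infty_tL^4$. ∎

### 9.3. Existence and continuation

Given $\bar u\in X_T$, let $\rho$ be its density from Lemma 9.2, and form $F$ in (3.4) from $(\rho,\bar u)$. Let $u=\Phi(\bar u)$ solve $u_t-h\Delta u=F$, $u(0)=u_0$.

**Lemma 9.3.** *The map $\Phi$ sends $X_T$ into itself. If $\|\bar u\|_{W^{1,\infty}}+\|\psi\|_\infty\le\Lambda$, then*

$$\|u\|_{X_t}^2\le C+C\int_0^t\Big(\|\bar u\|_{X_s}^2+\big(1+\|\bar u\|_{X_s}\big)\|\nabla u\|_\infty\|u\|_{X_s}\Big)ds. \tag{9.5}$$

*Proof.* By Leibniz's rule and (3.1), $\|F\|_{H^2}\le C(\|\bar u\|_{H^3}+Y)$. Apply Lemma 9.1 successively to $u$, $\nabla u$ and $\nabla^2u$. Schematically, the sources are
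$$F,\qquad \nabla F+\nabla h\,\Delta u,\qquad \nabla^2F+2\nabla h\,\nabla\Delta u+\nabla^2h\,\Delta u .$$
The terms containing $\nabla h$ are controlled by the preceding step. The last term lies in $L^2_tL^2$ because $\nabla^2h\in L^\infty_tL^4$ and $\Delta u\in L^2_tH^1$. By (3.1),
$$\|\nabla^2h\,\Delta u\|_2^2\le CY\|\nabla u\|_\infty\|\nabla^3u\|_2 .$$
Now (9.2) and (9.4) give (9.5). By uniqueness, $u$ commutes with all orthogonal maps, so it is radial. ∎

Call a fixed point of $\Phi$, together with its density, a *strong solution*.

**Existence.** Let $\mathcal K$ be the set of $\bar u\in X_T$ with
$$\|\bar u\|_{X_T}\le M,\qquad \sup_t\|\bar u\|_{W^{1,\infty}}\le\|u_0\|_{W^{1,\infty}}+1,$$
where $M\ge1$ and $T\le M^{-2}$. By Lemma 9.2, (9.5) holds on $\mathcal K$ with $C$ independent of $M$. Thus
$$\|u\|_{X_T}^2\le2C+C'M^{-1}\|u\|_{X_T}^2,$$
and so $\|u\|_{X_T}\le M$ if $M$ is large. Moreover,
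$$\|u(t)-u_0\|_{W^{1,\infty}}\le C\|u(t)-u_0\|_{H^2}^{1/4}\|u(t)-u_0\|_{H^3}^{3/4}\le CMT^{1/8}.$$
Hence $\Phi(\mathcal K)\subset\mathcal K$ for small $T$.

The set $\mathcal K$ is nonempty and convex. It is weakly compact and weakly metrizable, since $X_T$ is a separable Hilbert space under an equivalent norm.

Suppose $\bar u_j\rightharpoonup\bar u$ in $\mathcal K$. By Arzelà–Ascoli, $\bar u_j$ and $\nabla\bar u_j$ converge locally uniformly. So do the flows and the densities, while $\psi_j$ and $\nabla\phi_j$ converge weakly-$*$ in $L^\infty$. Every weak limit point of $\Phi(\bar u_j)$ therefore solves the linear problem that defines $\Phi(\bar u)$. So $\Phi$ is weakly continuous, and the Schauder–Tychonoff theorem gives a fixed point.

**Continuation.** Suppose a strong solution on $[0,T)$, $T<\infty$, satisfies $\|u\|_{W^{1,\infty}}+\|\psi\|_\infty\le\Lambda$. With $\bar u=u$, (9.5) becomes
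$$\|u\|_{X_t}^2\le C+C\int_0^t\|u\|_{X_s}^2\,ds .$$
Hence $u\in X_T$, and $u(T),\nabla u(T),\nabla^2u(T)\in V$. By Lemma 9.2, $\rho(T)$ satisfies the density conditions in (2.2) and defines the same spaces $V$ and $W$. The construction can therefore be restarted at $T$, and the solution extends.

### 9.4. Regularity in time

**Lemma 9.4.** *A strong solution on $[0,T]$ is regular and satisfies (2.4) and Theorem 2.1(i).*

*Proof.* Write $F=B(\beta,\nabla u)-\nabla\phi$, where $\beta=(u,\psi)$ and $B$ is bilinear with constant coefficients. Below, $g$ is $h$ or $\phi$. Note that $|g_t|\le Ch_0$; in particular $h/h_0\in C_tL^\infty$.

**1. We show that $u_t\in E_T$.** By (3.5), $\nabla g_t\in L^2_tL^2$. Since $u_t\in L^2_tH^2$, it follows that
$$G:=h_t\Delta u+F_t\in L^2_tL^2 .$$

Next, $z_0:=h_0\Delta u_0+F(0)\in V$. The first summand lies in $V$ by (2.3). The term $B(\beta_0,\nabla u_0)$ lies in $V$ because $u_0\in W$ and $\nabla\beta_0,\ \sqrt{h_0}\,\nabla u_0\in L^4$. For the pressure, $\nabla\phi=-K\psi$ gives
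$$h_0|\nabla^2\phi_0|\le C\big(\phi_0|\nabla\psi_0|+|\nabla\phi_0|\big).$$
The right side is in $L^2$, since $\nabla\psi_0\in L^n$, $\phi_0\in L^\infty$, and $\phi_0\in L^6$ when $n=3$.

Let $z\in E_T$ solve $z_t-h\Delta z=G$, $z(0)=z_0$. Then $e=u_0+\int_0^tz-u\in E_T$ satisfies
$$e_t-h\Delta e=-\int_0^th_t\Delta e\,ds,\qquad e(0)=0 .$$
By (9.2) and Gronwall's inequality, $e=0$. So $u_t=z\in E_T$.

Now $h_0\nabla^2u\in L^2_tH^2\cap H^1(0,T;L^2)\subset C_tH^1$. Together with $u\in X_T$ and $u_t\in E_T$, this gives all of Definition 2.1(iii).

**2. We prove (2.4).** By Step 1 and (3.5), $\nabla g_t\in L^\infty_tH^1$, so $\beta_t\in L^\infty_tH^1$. Differentiating the transport equations in time gives
$$|\nabla g_{tt}|\le C\big(|z||\nabla^2g|+|\nabla^2g_t|+|\nabla g_t|+|\nabla z|+h_0|\nabla^2u|+h_0|\nabla^2z|\big),$$
$$|h_{tt}|\le C\big(|z|+|\nabla h_t|+h_0|\nabla u|+h_0|\nabla z|\big).$$
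Thus $\nabla g_{tt},\beta_{tt}\in L^2_tL^2$ and $h_{tt}/h_0\in L^\infty_tL^2$.

Write $G=B(\beta,\nabla z)+R$. Then $G\in L^\infty_tL^2$, and (9.3) shows that
$$R_t=h_{tt}\Delta u+h_t\Delta z+B(\beta_{tt},\nabla u)+B(\beta_t,\nabla z)-\nabla\phi_{tt}\in L^2_tL^2 .$$
The quotient $y=(z(\cdot+\tau)-z)/\tau$ therefore solves $y_t-h\Delta y=B(\beta,\nabla y)+f_\tau$, where $y$ and $f_\tau$ are bounded in $L^2_tL^2$ uniformly in $\tau$. Testing with $y$ gives
$$\frac d{dt}\|y\|_2^2+c\|\nabla y\|_2^2\le C\big(\|y\|_2^2+\|f_\tau\|_2^2\big).$$
Multiply by $t$, integrate, and let $\tau\to0$. We obtain $\sqrt t\,u_{tt}\in L^\infty_tL^2\cap L^2_tH^1$.

The identities $\Delta z=(z_t-G)/h$ and $\Delta u=(z-F)/h$ give the rest of (2.4). Here we use that $F\in L^\infty_tH^2$ and that multiplication by $1/h$ is bounded on $H^2$.

**3. Continuity.** The functions $u$, $\nabla u$, $\rho$ and $\psi$ are continuous, hence so are $\nabla\rho$ and $\rho_t$. Also $u_t$ and $\nabla^2u$ lie in $C_tH^1\cap L^\infty_{\rm loc}((0,T];H^2)$. They are therefore continuous for $t>0$ with values in $H^{7/4}\subset C(\mathbb R^n)$. ∎

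### 9.5. Uniqueness

Let $(\rho_i,u_i)$, $i=1,2$, be regular solutions with the same data, not assumed radial. As in Lemma 9.2, $\rho_i\simeq\rho_0$. Set $w=u_1-u_2$ and $\sigma=\log(\rho_1/\rho_2)$. Then
$$\sigma_t+u_1\cdot\nabla\sigma=-\operatorname{div}w-w\cdot\nabla\log\rho_2,$$
so $\sigma\in C_tL^2$, and
$$\begin{aligned}\rho_1(w_t+u_1\cdot\nabla w)-\operatorname{div}\big(\rho_1^\delta S(w)\big)={}&\operatorname{div}\big((\rho_1^\delta-\rho_2^\delta)S(u_2)-(P_1-P_2)\mathbb I\big)\\&-\rho_1w\cdot\nabla u_2-(\rho_1-\rho_2)(\partial_tu_2+u_2\cdot\nabla u_2).\end{aligned}$$
We have $|\rho_1^s-\rho_2^s|\le C\rho_1^s|\sigma|$ for $s=\delta,1,\gamma$. Also $|\nabla\log\rho_2|\le C\rho_1^{1-\delta}$ and
$$S(w):\nabla w\ge2a_1\big(1-n(1-\delta)\big)|D(w)|^2 .$$

Test the two equations with $\rho_1^\delta\sigma$ and $w$. The tensor under the divergence on the right is symmetric, so derivatives of $w$ enter only through $D(w)$ and are absorbed by the dissipation. Hence
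$$\frac d{dt}\int\big(\rho_1|w|^2+\rho_1^\delta\sigma^2\big)\le C\big(1+\|\partial_tu_2\|_\infty\big)\int\big(\rho_1|w|^2+\rho_1^\delta\sigma^2\big).$$
Since $\partial_tu_2\in L^2_tH^2$, Gronwall's inequality gives $w=0$ and $\sigma=0$.

The maximal strong solution thus has all the properties claimed in Theorem 3.1. ∎

## Appendix A. A Time-Independent Bound near the Origin

For $n=3$ and $\delta<3/4$, estimate (4.2) is weaker than $\rho\le C_0r^{-2}$. The corresponding radial estimates in [6] appear to have the same limitation. We obtain the stated bound from a time-independent version of (4.1) with $p=3$.

The pressure is removed by a weak entropy of the Euler equations [15]; such entropies were applied to viscous flows in [4]. The bounded increasing weight is in the spirit of [2].

**Lemma A.1.** *Let $n=3$ and assume (2.1). Then $\rho\le C_0r^{-2}$ for $r\le1$.*

*Proof.* All constants here are independent of time, and $u,v$ denote scalar profiles.

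**1. Integrable quantities.** By (3.6) and Lemma 4.2,
$$\frac d{dt}\int\rho v=-\int P_r=2\int\frac Pr .$$
With Lemma 4.1 and Hardy's inequality for $\rho^{(\gamma+\delta-1)/2}$, this shows that $\int_0^\infty\mathcal D\,dt\le C_0$, where
$$\mathcal D=\int\Big(\rho^\delta|\nabla u|^2+\rho^{\gamma+\delta-3}\rho_r^2+\frac{\rho^{\gamma+\delta-1}}{r^2}+\frac Pr\Big).$$

**2. The cubic moment.** For small $r_0,\varepsilon>0$, let $0\le\theta(r)\le1$ be Lipschitz, zero for $r\le r_0$ and one for $r\ge2r_0$. Set
$$\chi=\big(1-(r_0/r)^{\gamma-1}\big)_+,\qquad f(r,u)=\tfrac23\theta|u|^3-\tfrac\varepsilon3\chi u^3 .$$
The quantity $\psi(|u|u+|v|v)$ is at most $4|u|^3$ by (4.3), and at most $2\psi|u|u$ by monotonicity. So the right side of (4.1), with $p=3$, is at most
$$4\int(1-\theta)\rho K|u|^3-2\int\theta P_r|u|u .$$
By Lemma 4.2, the first term is absorbed by half the dissipation if $r_0$ is small.

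Add the momentum equation tested with $-\varepsilon\chi u^2x/r$. Its viscous term is $O(\varepsilon)\int\rho^\delta|u||\nabla u|^2$, which is absorbed if $\varepsilon<\frac12$ is small. We obtain

$$\frac13\frac d{dt}\int\rho\big(|u|^3+|v|^3-\varepsilon\chi u^3\big)+\frac\varepsilon3\int\rho\chi'u^4\le-\int f_uP_r. \tag{A.1}$$

**3. The corrector.** Let $k=\frac{2\sqrt{A\gamma}}{\gamma-1}\rho^{(\gamma-1)/2}$. Let $\pi$ be the probability measure on $(-1,1)$ proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds$. Define
$$\xi(r,\rho,u)=\int_{-1}^1\big(f(r,u+ks)-f(r,u)\big)\,d\pi(s),\qquad q(r,\rho,u)=\int_0^\rho P'(\varrho)(f_u+\xi_u)(r,\varrho,u)\,d\varrho .$$
One integration by parts in $s$ gives the entropy equation $(\rho^2\xi_\rho)_\rho=P'(f+\xi)_{uu}$. Hence $q_u=\rho^2\xi_\rho$.

Write $\partial_1$ for the partial derivative in the explicit variable $r$. The chain rule and (1.1) give

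$$\frac d{dt}\int\rho\xi=\int f_uP_r+\int\Big(\rho u\,\partial_1\xi+\partial_1q+\frac2r(q-uq_u)\Big)-\int\mathbb T:\nabla\Big(\xi_u\frac xr\Big). \tag{A.2}$$

Both $\xi$ and $q$ vanish for $r\le r_0$. For $r\ge r_0$, Lemma 4.2 gives $k+r\rho\le C_0$. Since $\pi$ is even and $|\partial_u^jf|+r|\partial_1\partial_u^jf|\le C|u|^{3-j}$ for $j\le3$, we have
$$|\xi|+r|\partial_1\xi|+\rho|\xi_\rho|\le Ck^2(1+|u|),\qquad |q|+r|\partial_1q|\le CP(1+u^2),$$
$$|\xi_u|+r|\partial_1\xi_u|+\rho|\xi_{u\rho}|\le Ck^2,\qquad |\xi_{uu}|\le Ck .$$
As $\rho k^2=cP$, the last two integrals in (A.2) are bounded by $C\mathcal D+C\int_{r\ge r_0}Pu^2/r$. For $r>r_0$ we have $\chi'=cr^{-\gamma}$, so Young's inequality gives
$$C\frac{Pu^2}r\le\frac\varepsilon3\rho\chi'u^4+C'(r\rho)^{\gamma-1}\frac Pr .$$

**4. Conclusion.** Add (A.1) and (A.2), and integrate in time. Since $|\int\rho\xi|\le C\int\rho(1+|u|)\le C_0$, we find $\int\rho(|u|^3+|v|^3)\le C_0$. Therefore $\|\nabla\rho^{\delta-2/3}\|_3\le C_0$. Hölder's inequality on $(r,1)$ gives
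$$\rho^{\delta-2/3}\le C_0(1+|\log r|)^{2/3}\qquad(r\le1),$$
which implies the lemma because $\delta>2/3$. ∎
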